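# The Picard Group of the Moduli Space of $G$-Bundles via Steinberg's Relations

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $G$ is a connected complex algebraic group which is simple and simply-connected, and $C$ is a smooth connected complex projective curve of genus $g_C\ge 2$. We write $\mathfrak M$ for the moduli space of semistable $G$-bundles on $C$. We give a short proof of the following theorem of Kumar and Narasimhan [KN], which is due to Drezet and Narasimhan [DN] when $G=SL(n)$.

**(A) Theorem.** *The group $\operatorname{Pic}\mathfrak M$ is infinite cyclic.*

The finer statements of [KN], which locate $\operatorname{Pic}\mathfrak M$ inside the Picard group of the affine Grassmannian, are recovered in §4.

Theorem (A) follows quickly from a criterion on the stack $\mathrm{Bun}$ of all $G$-bundles on $C$. Let $\theta$ be the highest root. For $p\in C$, let $E_p$ be the $G$-bundle induced from $\mathcal O_C(-p)$ by the coroot $\theta^\vee$. The group $\mathbb C^*$ acts on $E_p$ through $\theta^\vee$.

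**(B) Theorem.** *A line bundle on $\mathrm{Bun}$ is trivial if $\mathbb C^*$ acts trivially on its fiber at $E_p$.*

The algebraic proofs of (A) known to us pass through the affine Grassmannian $X$. They need the isomorphism $\operatorname{Pic}X\cong\mathbb Z$, which rests on the geometry of the Schubert varieties of $X$. They also need the ind-group of maps $C\setminus p\to G$ to have no nontrivial characters. In [KN], line bundles are carried from $\mathfrak M$ to $X$ by a codimension estimate and a comparison of Quot schemes. Laszlo–Sorger [LS] and Faltings [F] use instead the uniformization of $\mathrm{Bun}$ by $X$ (cf. [DS]). Teleman [T] has a proof by topological and analytic methods.

Our proof of (A) and (B) uses none of these ingredients, and no ind-scheme occurs in it. Its principle is that a line bundle on an affine space has a trivialization which is unique up to a scalar. We write the transition functions of a $G$-bundle as words in root elements. Scaling the entries of the words joins the bundle to the trivial one by an affine line, along which we transport a vector of the given line bundle. Steinberg's presentation of $G$ over a field shows that the only ambiguity in the result is the action of $\mathbb C^*$ in Theorem (B).

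Several ideas come from earlier work. Root subgroups are used to join loops to the identity in Drinfeld's connectedness argument [LS, §5]. Words are treated as polynomial paths, and Steinberg symbols as loops, by Jardine [J] and Voelkel–Wendt [VW]. The link between $K_2$ and line bundles is studied in [BD] and [TZ]; the latter relies on [F] for simply-connected groups. Weights of automorphisms on line bundles are used by Biswas–Hoffmann [BH]. The passage from $\mathrm{Bun}$ to $\mathfrak M$ in §2 is the standard one (cf. [LS] and [BLS, §7]). What we believe to be new is the argument of §3.

## 1. Notation

**(1.1) The group.** Fix a maximal torus $T\subset G$, a system of positive roots, and Chevalley parametrizations $x_\alpha:\mathbb G_a\to G$ of the root subgroups. For invertible $a$ put
$$n_\alpha(a)=x_\alpha(a)\,x_{-\alpha}(-a^{-1})\,x_\alpha(a),\qquad h_\alpha(a)=n_\alpha(a)\,n_\alpha(-1).$$
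In $G$ we have $h_\alpha(a)=\alpha^\vee(a)$. We abbreviate $n_\theta,h_\theta$ to $n,h$, and write $[a,b]=aba^{-1}b^{-1}$.

Let $K=\mathbb C(C)$. For $p\in C$ choose a local parameter $z=z_p$, and put $\mathcal O_p=\mathbb C[[z]]$ and $F_p=\mathbb C((z))$.

Since $G$ is simply-connected, its points over any field are generated by the root elements $x_\alpha(a)$ [S2]. The same holds for $G(\mathcal O_p)$. Indeed, after multiplication by an element of $G(\mathbb C)$, any element of $G(\mathcal O_p)$ is congruent to $1$ modulo $z$, and so lies in the big cell. Moreover $T(\mathcal O_p)$ is generated by the $h_\alpha(u)$ with $u\in\mathcal O_p^*$.

**(1.2) The moduli spaces.** The stack $\mathrm{Bun}$ is algebraic, smooth and locally of finite type [LS, §3]. A line bundle $\mathcal L$ on it assigns to each family $E$ of $G$-bundles, parametrized by $S$, a line bundle $\mathcal L(E)$ on $S$. This assignment is compatible with isomorphisms and base change.

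The semistable bundles form an open substack $\mathrm{Bun}^{ss}$ of finite type. From Ramanathan's construction [R] of $\mathfrak M$ as a good quotient we use two facts:

- $\mathfrak M$ is an irreducible projective variety of positive dimension.
- The natural map $\pi:\mathrm{Bun}^{ss}\to\mathfrak M$ is surjective, and $\pi_*\mathcal O=\mathcal O_{\mathfrak M}$.

**(1.3) Gluing.** Let $\Sigma\subset C$ be a finite nonempty set, let $A_\Sigma=\mathcal O(C\setminus\Sigma)$, and let $R$ be a $\mathbb C$-algebra. An element $g\in\prod_{p\in\Sigma}G(R((z_p)))$ glues the trivial bundles on $C\setminus\Sigma$ and on the formal discs into a family $E_g$ parametrized by $\operatorname{Spec}R$ ([BL], [LS, §3]). The construction commutes with base change. It is unaffected by adding to $\Sigma$ a point at which $g_p=1$, and $E_1$ is the trivial bundle. We use three standard facts.

(a) The isomorphisms $E_g\to E_{g'}$ are the pairs $(\gamma,k)$ with $\gamma\in G(R\otimes A_\Sigma)$, $k\in\prod_{p\in\Sigma}G(R[[z_p]])$ and $g'=\gamma gk$.

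(b) Every $G$-bundle on $C$ is isomorphic to some $E_g$ with $R=\mathbb C$. This holds because $H^1(K,G)$ is trivial, by Tsen's theorem and [S1, Theorem 1.9].

(c) For $R=\mathbb C$, the space $H^1(C,\operatorname{ad}E_g)$ of first order deformations of $E_g$ is a quotient of $\bigoplus_{p\in\Sigma}\mathfrak g\otimes F_p$. The class of $\xi$ is the deformation $E_{(1+\varepsilon\xi)g}$.

Writing $g$ as a product of root elements and scaling their entries joins $E_g$ to $E_1$. So $\mathrm{Bun}$ is connected and, being smooth, irreducible.

## 2. Statement of the Main Theorems

**(2.1) Definition.** In the notation of (1.3), $E_p=E_{\theta^\vee(z_p)}$, and $a\in\mathbb C^*$ acts on it by the automorphism $(\theta^\vee(a),\theta^\vee(a)^{-1})$. For $\mathcal L\in\operatorname{Pic}\mathrm{Bun}$, this automorphism acts on the line $\mathcal L(E_p)$ by $a^{w}$ for some integer $w$. We call $w$ the *weight* of $\mathcal L$ and denote it by $\operatorname{wt}\mathcal L$.

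The bundles $E_p$, with their $\mathbb C^*$-actions, form the family induced from $\mathcal O_{C\times C}(-\Delta)$, where $\Delta$ is the diagonal. Since $C$ is connected, the weight does not depend on $p$.

The next proposition restates Theorem (B). It is proved in §3.

**(2.2) Proposition.** *The homomorphism $\operatorname{wt}:\operatorname{Pic}\mathrm{Bun}\to\mathbb Z$ is injective.*

**(2.3) Lemma.** *The map $\pi^*:\operatorname{Pic}\mathfrak M\to\operatorname{Pic}\mathrm{Bun}^{ss}$ is injective, and every line bundle in its image extends to $\mathrm{Bun}$.*

*Proof.* The projection formula gives $\pi_*\pi^*\mathfrak L\cong\mathfrak L$, whence the injectivity. Write $\mathfrak L=\mathcal O(D)$ for a Cartier divisor $D$, and write $\pi^*D=\sum m_iZ_i$ with the $Z_i$ prime divisors. Their closures $\overline{Z}_i$ in the smooth stack $\mathrm{Bun}$ are Cartier divisors, and $\mathcal O(\sum m_i\overline Z_i)$ extends $\pi^*\mathfrak L$. ∎

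**(2.4) Theorem.** *We have $\operatorname{Pic}\mathfrak M\cong\mathbb Z$. For each $\mathfrak L\in\operatorname{Pic}\mathfrak M$, the line bundle $\pi^*\mathfrak L$ has a unique extension $\overline{\mathfrak L}\in\operatorname{Pic}\mathrm{Bun}$. The map $\mathfrak L\mapsto\operatorname{wt}\overline{\mathfrak L}$ is an injective homomorphism.*

*Proof.* By Proposition (2.2), $\operatorname{Pic}\mathrm{Bun}$ is cyclic, and hence so is its image $P$ in $\operatorname{Pic}\mathrm{Bun}^{ss}$. By Lemma (2.3), $\operatorname{Pic}\mathfrak M$ is a subgroup of $P$. An ample line bundle on $\mathfrak M$ has infinite order, since $\dim\mathfrak M>0$. So both $\operatorname{Pic}\mathfrak M$ and $P$ are infinite cyclic. The surjection $\operatorname{Pic}\mathrm{Bun}\to P$ is therefore an isomorphism, which gives the remaining assertions. ∎

## 3. Transport along Words: Proof of Proposition (2.2)

Fix a line bundle $\mathcal L$ on $\mathrm{Bun}$ and a nonzero vector $v\in\mathcal L(E_1)$.

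**(3.1) Words.** A *letter* at $p\in C$ is a symbol $x_\alpha(f)$ with *entry* $f\in F_p$. A *word* $\omega$ is a finite sequence of letters, possibly at different points. Its inverse is obtained by reversing the order and changing the signs of the entries.

Multiplying out the letters at each point gives the *value* $|\omega|\in\bigoplus_pG(F_p)$, and we put $E_\omega=E_{|\omega|}$. By (1.1) and (1.3)(b), every $G$-bundle is isomorphic to some $E_\omega$.

A *family of words* over an affine space $S$ is defined in the same way, with entries in $\mathbb C[S]((z_p))$. We denote its member at $y\in S$ by $\omega_y$. Finally, $\omega^t$ denotes $\omega$ with all its entries multiplied by $t$.

**(3.2) Definition.** For a word $\omega$, the bundles $E_{\omega^t}$ form a family over $\mathbb A^1$ which is $E_1$ at $t=0$ and $E_\omega$ at $t=1$. The line bundle $\mathcal L(E_{\omega^t})$ on $\mathbb A^1$ has a unique nowhere-vanishing section equal to $v$ at $t=0$. Let
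$$s(\omega)\in\mathcal L(E_\omega)$$
be its value at $t=1$.

Inserting or deleting a letter $x_\alpha(0)$ does not change $s(\omega)$, and $s(\emptyset)=v$.

**(3.3) Lemma.** *Let $\omega,\omega'$ be families of words over an affine space $S$.*

1. *The vectors $s(\omega_y)$ form a nowhere-vanishing regular section of $\mathcal L(E_\omega)$.*
2. *If $\varphi:E_\omega\to E_{\omega'}$ is an isomorphism of families, then the ratio $\varphi_y(s(\omega_y))/s(\omega'_y)$ is independent of $y$.*
3. *If $|\omega_y|$ is independent of $y$, then so is $s(\omega_y)$.*

*Proof.* The line bundle $\mathcal L(E_{\omega^t})$ on the affine space $S\times\mathbb A^1$ has a nowhere-vanishing section. Along $S\times 0$ this section is $v$ times a unit of $\mathbb C[S]$. That unit is constant, so we may take it to be $1$. The section then takes the value $s(\omega_y)$ at $(y,1)$, which proves (1).

By (1), the ratio in (2) is a unit of $\mathbb C[S]$, hence constant. For (3), apply (2) with $\omega'$ the constant family $\omega_0$ and $\varphi$ the identity. ∎

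**(3.4) Lemma.** *Let $\omega$ and $\kappa$ be words with letters at points of $\Sigma$, the entries of $\kappa$ lying in the rings $\mathcal O_p$. Let $\gamma=x_{\alpha_1}(f_1)\cdots x_{\alpha_m}(f_m)$ with $f_i\in A_\Sigma$, and let $\gamma_\Sigma$ be the word obtained by writing this product once at each point of $\Sigma$. Then the isomorphism*
$$(\gamma,|\kappa|):E_\omega\to E_{\gamma_\Sigma\,\omega\,\kappa}$$
*carries $s(\omega)$ to $s(\gamma_\Sigma\,\omega\,\kappa)$.*

*Proof.* Multiply the $f_i$ and the entries of $\kappa$ by $y\in\mathbb A^1$. This gives an isomorphism of families, for which the ratio in Lemma (3.3)(2) equals $1$ at $y=0$. So it equals $1$ at $y=1$. ∎

To compare words with the same value we use the following classical theorem; see [S2, §§6–7] and [M, §5].

**(3.5) Theorem (Steinberg).** *For a field $F\supset\mathbb C$, let $\operatorname{St}(F)$ be the group generated by symbols $x_\alpha(a)$, $a\in F$, subject to the relations*

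- (R1) $\ x_\alpha(a)\,x_\alpha(b)=x_\alpha(a+b)$;
- (R2) $\ [x_\alpha(a),x_\beta(b)]=\prod_{i,j\ge1}x_{i\alpha+j\beta}(N_{\alpha\beta ij}\,a^ib^j)$ *for $\alpha+\beta\ne0$, as in Chevalley's commutator formula in $G$;*
- (R3) $\ n_\alpha(a)\,x_\alpha(b)\,n_\alpha(-a)=x_{-\alpha}(-a^{-2}b)$ *for $a\neq0$.*

*Then the kernel of the surjection $\operatorname{St}(F)\to G(F)$ is central. It is generated by the elements $c(a,b)=h(a)h(b)h(ab)^{-1}$, $a,b\in F^*$, attached to the long root $\theta$.*

**(3.6) Corollary.** *The kernel of $\operatorname{St}(F_p)\to G(F_p)$ is generated by the commutators $[h(a),h(b)]$, $a,b\in F_p^*$.*

*Proof.* We use the standard identities
$$c(a,b)=c(a,-ab)=c(b^{-1},a),\qquad c(a,b^2)=[h(a),h(b)].\tag{1}$$
At least one of $b$, $-ab$, $a$ has even order in $z$, and is therefore a square in $\mathbb C((z))$. So (1) shows that every $c(a,b)$ is a commutator of the stated kind.

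For completeness we check (1). By (R1), $n(a)^{-1}=n(-a)$. By (R3), conjugation by $n(a)$ sends $x_{\pm\theta}(b)$ to $x_{\mp\theta}(-a^{\mp2}b)$, and hence sends $n(b)$ to $n_{-\theta}(-b/a^2)$. The case $b=a$ gives $n_{-\theta}(-1/a)=n(a)$ for all $a$. Thus
$$n(a)n(b)=n(a^2/b)\,n(a)=n(b)\,n(b^2/a).\tag{2}$$
Now $c(a,b)=n(a)n(-1)n(b)n(-ab)$. Applying (2) to the last two factors gives $c(a,-ab)$. Since $c(a,b)$ is central, we may instead move the first factor to the end. Applying (2) to each half then gives $n(1/b)n(-1)n(a)n(-a/b)=c(b^{-1},a)$. Finally, (2) gives $h(b)h(a)h(b)^{-1}=h(ab^2)h(b^2)^{-1}$, which is equivalent to the last identity in (1). ∎

Every word represents an element of $\widetilde G=\bigoplus_p\operatorname{St}(F_p)$. Let $N$ be the kernel of $\widetilde G\to\bigoplus_pG(F_p)$. It is the direct sum of the kernels in Corollary (3.6).

**(3.7) Lemma.** *The vector $s(\omega)$ depends only on the class of $\omega$ in $\widetilde G$. There is a character $\chi:N\to\mathbb C^*$ such that*
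$$s(\omega\nu)=\chi(\nu)\,s(\omega)\qquad\text{for all }\omega\in\widetilde G,\ \nu\in N.$$

*Proof.* The group $\widetilde G$ is defined by (R1)–(R3) at each point, together with the relations $[x_\alpha(a),x_\beta(b)]=1$ for letters at different points. We must show that $s(\omega_1r\omega_2)=s(\omega_1\omega_2)$ for each of the corresponding relators $r$.

If $r$ is not of type (R3), replace $(a,b)$ by $(ya,yb)$. This gives a family $r_y$ over $\mathbb A^1$ with value $1$, such that $r_1=r$ and all entries of $r_0$ vanish. Lemma (3.3)(3), applied to $\omega_1r_y\omega_2$, gives the claim.

If $r$ is of type (R3), replace only $b$ by $yb$. The same argument reduces us to the word $n_\alpha(a)n_\alpha(-a)$, which cancels by (R1).

For $\nu\in N$ put $\chi(\nu)=s(\nu)/v$. The families $\omega^y\nu$ and $\omega^y$ have the same value. By Lemma (3.3)(2), the ratio $s(\omega^y\nu)/s(\omega^y)$ is constant, and at $y=0$ it is $\chi(\nu)$. This proves the formula. Taking $\omega\in N$ shows that $\chi$ is a character. ∎

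**(3.8) Lemma.** *If $\operatorname{wt}\mathcal L=0$, then $\chi$ is trivial.*

*Proof.* Fix $p\in C$, and put $\langle a,b\rangle=\chi([h(a),h(b)])$ for $a,b\in F_p^*$. The group $N$ is central and $h$ is multiplicative modulo $N$. So this pairing is bimultiplicative and alternating. By Corollary (3.6) it suffices to show that it is trivial. Since $F_p^*=z^{\mathbb Z}\times\mathcal O_p^*$, we need only compute $\langle u,u'\rangle$ and $\langle u,z\rangle$ for units $u,u'$.

The word $\kappa=[h(u),h(u')]$ has entries in $\mathcal O_p$ and value $1$. Lemma (3.4), with $\gamma$ and $\omega$ empty, gives $s(\kappa)=v$. Thus $\langle u,u'\rangle=1$.

Next let $a=u(0)\in\mathbb C^*$. Then $u_y=a+y(u-a)$ is a unit of $\mathbb C[y][[z]]$, so $[h(u_y),h(z)]$ is a family of words with value $1$. By Lemma (3.3)(3), $\langle u,z\rangle=\langle a,z\rangle$.

Finally, apply Lemma (3.4) with $\Sigma=\{p\}$, $\omega=h(z)$, $\gamma=h(a)$ and $\kappa=h(a)^{-1}$. The isomorphism there is the automorphism of $E_p$ in Definition (2.1). Hence
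$$a^{\operatorname{wt}\mathcal L}\,s(h(z))=s\big(h(a)h(z)h(a)^{-1}\big)=\langle a,z\rangle\,s(h(z)),$$
where the second equality comes from Lemma (3.7) and the centrality of $[h(a),h(z)]$. Thus $\langle u,z\rangle=u(0)^{\operatorname{wt}\mathcal L}=1$. ∎

**(3.9) Proof of Proposition (2.2).** Suppose that $\operatorname{wt}\mathcal L=0$. By Lemmas (3.7) and (3.8), $s(\omega)$ depends only on the value $|\omega|$.

We first show that every isomorphism $\varphi:E_\omega\to E_{\omega'}$ carries $s(\omega)$ to $s(\omega')$. Write $\varphi=(\gamma,k)$ as in (1.3)(a). Express $\gamma\in G(K)$ as a product of root elements with entries in $K$, and enlarge $\Sigma$ to contain the poles of these entries. For this larger $\Sigma$ we still have $\varphi=(\gamma,k)$ with the same $\gamma$ and some $k\in\prod_{p\in\Sigma}G(\mathcal O_p)$. By (1.1), $k=|\kappa|$ for a word $\kappa$ with entries in the rings $\mathcal O_p$. The words $\gamma_\Sigma\,\omega\,\kappa$ and $\omega'$ have the same value, so Lemma (3.4) gives
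$$\varphi(s(\omega))=s(\gamma_\Sigma\,\omega\,\kappa)=s(\omega').$$
We thus obtain a nonzero vector $s(E)\in\mathcal L(E)$ for every $G$-bundle $E$ on $C$, and these vectors are respected by all isomorphisms.

It remains to see that $s$ is regular. Let $E=E_\omega$, and let $e_\theta\in\mathfrak g$ be the root vector tangent to $x_\theta$. Its conjugates span the simple Lie algebra $\mathfrak g$. So by (1.3)(c), $H^1(C,\operatorname{ad}E)$ is spanned by the classes of finitely many elements
$$\operatorname{Ad}(g_i)e_\theta\otimes f_i,\qquad g_i\in G(\mathbb C),\quad f_i\in F_{p_i},\quad 1\le i\le m.$$
Write each $g_i$ as a word at $p_i$ with constant entries, and consider the family of words
$$\Big(\prod_{i=1}^m g_i\,x_\theta(y_if_i)\,g_i^{-1}\Big)\,\omega,\qquad y\in\mathbb A^m.$$
It defines a morphism $\mathbb A^m\to\mathrm{Bun}$ which sends $0$ to $E$ and is surjective on first order deformations there. This morphism is therefore smooth on a neighborhood $U_E$ of $0$. By Lemma (3.3)(1), $s$ is regular on $U_E$.

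The disjoint union $U$ of the $U_E$ is a smooth atlas of $\mathrm{Bun}$. The two pull-backs of $s|_U$ to $U\times_{\mathrm{Bun}}U$ agree at every $\mathbb C$-point, because $s$ is respected by isomorphisms. This fiber product is smooth, hence reduced, so the two pull-backs are equal. Thus $s$ descends to a nowhere-vanishing section of $\mathcal L$, and $\mathcal L$ is trivial. ∎

This completes the proof of Theorems (A) and (B).

## 4. The Position of $\operatorname{Pic}\mathfrak M$ in $\operatorname{Pic}X$

We now translate Theorem (2.4) into the form given in [KN].

**(4.1) Definition.** Let $X=G(F_p)/G(\mathcal O_p)$ be the affine Grassmannian, with base point $o$. Let $q:X\to\mathrm{Bun}$ be the morphism $g\cdot o\mapsto E_g$. Put $X^s=q^{-1}(\mathrm{Bun}^{ss})$ and $\psi=\pi\circ q:X^s\to\mathfrak M$.

A computation in $SL(2)$ gives
$$x_{-\theta}(y/z)\cdot o=x_\theta(z/y)\,\theta^\vee(z)\cdot o\qquad(y\in\mathbb C^*).$$
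So $y\mapsto x_{-\theta}(y/z)\cdot o$ extends to a morphism $\lambda:\mathbb P^1\to X$ with $\lambda(\infty)=\theta^\vee(z)\cdot o$. Its image is a translate of the one-dimensional Schubert variety. The *degree* of a line bundle on $X$ is the degree of its pull-back by $\lambda$.

**(4.2) Lemma.** *For $\mathcal L\in\operatorname{Pic}\mathrm{Bun}$ we have $\operatorname{wt}\mathcal L=2\deg q^*\mathcal L$.*

*Proof.* Left multiplication by $\theta^\vee(a)$ acts on $\mathbb P^1$ by $y\mapsto a^{-2}y$. By (1.3)(a), this action lifts to $\lambda^*q^*\mathcal L$. The weight at $0$ is zero, since $G=\operatorname{Aut}E_1$ has no nontrivial character. The weight at $\infty$ is $\operatorname{wt}\mathcal L$. For any line bundle equivariant under this action, the weight at $\infty$ minus the weight at $0$ is twice the degree. ∎

Let $V$ be a finite dimensional representation of $G$, and let $V_j$ be the subspace on which $\theta^\vee(a)$ acts by $a^j$. The Dynkin index of $V$ is $m_V=\frac12\sum_jj^2\dim V_j$. The theta bundle $\Theta(V)\in\operatorname{Pic}\mathfrak M$ pulls back under $\pi$ to the inverse of the determinant of cohomology of the associated vector bundle $E(V)$ [KNR, §3.8].

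**(4.3) Theorem.** *The formula $\overline{\psi^*}(\mathfrak L)=q^*\overline{\mathfrak L}$ defines an injective homomorphism $\operatorname{Pic}\mathfrak M\to\operatorname{Pic}X$ whose composite with restriction to $X^s$ is $\psi^*$. The map $\deg\circ\,\overline{\psi^*}:\operatorname{Pic}\mathfrak M\to\mathbb Z$ is already injective, and it sends $\Theta(V)$ to $m_V$.*

*Proof.* All but the last assertion follow from Theorem (2.4) and Lemma (4.2). We have $E_p(V)=\bigoplus_jV_j\otimes\mathcal O_C(-jp)$. By Riemann–Roch, the weight of the inverse determinant of cohomology is
$$-\sum_j j\,(1-g_C-j)\dim V_j=2m_V,$$
because $\sum_jj\dim V_j=0$. Now apply Lemma (4.2). ∎

**(4.4) Remark.** The degree identifies $\operatorname{Pic}X$ with $\mathbb Z$ [KNR]. This fact was not used above. Granting it, Theorem (4.3) says that the order of the cokernel of $\overline{\psi^*}$ divides every $m_V$. The least positive value of $m_V$ is as follows (cf. [LS, §2]).

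| Type of $G$ | $A_\ell,\ C_\ell$ | $B_\ell\ (\ell\ge3),\ D_\ell\ (\ell\ge4),\ G_2$ | $F_4,\ E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| least $m_V$ | 1 | 2 | 6 | 12 | 60 |

These are the bounds of [KN, Theorem 4.9]. The exact order was found later by Boysal and Kumar [BK], and we do not reprove their result.
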